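\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Nonlinear Screening, Branch Points, and the\\ Kosterlitz-Thouless Transition on Fluctuating Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known recursion relations for a fluctuating $p$-atic membrane treat the screening of disclinations by Gaussian curvature in linear response. They place the transition at the flat-space value $\pi\beta\overline K/p^2=2$ of the screened stiffness. We calculate the one-loop eigenvalue of an unbuckled disclination to all orders in its charge and find that opposite charges scale differently. We also calculate the eigenvalues of defects in which curvature cancels the charge completely. One of these, a branch point, has eigenvalue $1/8$. On a membrane without self-avoidance it makes the pair-unbinding fixed point unstable, and the ordered phase ends instead at $\pi\beta\overline K/p^2=2+1/(8p)+O(p^{-3})$. If branch points and necks are forbidden, it ends at $2+[27/8+3\zeta(3)/2]\,p^{-4}+O(p^{-6})$.
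\end{abstract}

\maketitle

\section{The Hamiltonian and its defects}

Park and Lubensky \cite{PL1,PL2} derived renormalization-group (RG) equations for the stiffness $K$, the bending rigidity $\kappa$, and the disclination fugacities $y_\pm$ of a tensionless membrane with $p$-atic order:
\begin{equation}
\begin{gathered}
\frac{d}{dl}(\beta\overline K)^{-1}=\frac{4\pi^3}{p^2}\,y_+y_-,\qquad
\frac{dy_\pm}{dl}=\Big(2-\frac{\pi\beta\overline K}{p^2}\Big)y_\pm,\\
\frac{d}{dl}\beta\kappa=-\frac{3}{4\pi}\Big(1-\frac{\overline K}{4\kappa}\Big),
\end{gathered}
\label{old}
\end{equation}
where $\beta=1/T$ and $(\beta\overline K)^{-1}=(\beta K)^{-1}+(3/32\pi)(\beta\kappa)^{-2}$. The last equation has an attractive fixed line, $\kappa=K/4+O(T)$, which describes the crinkled phase \cite{DGP}. The first two terminate this line at the Nelson-Kosterlitz value $\pi\beta\overline K/p^2=2$ \cite{NK} and leave $z=\sqrt{y_+/y_-}$ invariant.

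To our knowledge, this account of the transition has not been improved. Cardoso and Jiang \cite{CJ} found the same equations for a chiral superfluid. The functional RG of Codello and Zanusso \cite{CZ} omits disclinations. The zero-temperature shapes of disclinations were studied in Refs.~\cite{DN,PL3}, and Deem and Nelson \cite{DN} argued that both signs have the same logarithmic energy on the fixed line.

Equations (\ref{old}) keep only the linear response of the curvature to a disclination. Here we go beyond linear response in two ways. In Sec.~II we sum the small fluctuations about a disclination to all orders in its charge. In Sec.~III we treat cores whose curvature cancels their charge, which cannot be described in the Monge gauge. In Sec.~IV we show that one such core ends the ordered phase before pairs unbind, at
\begin{equation}
\frac{\pi\beta\overline K_c}{p^2}=2+\frac1{8p}+O(p^{-3}).
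\label{main}
\end{equation}
Matytsin and Zaugg \cite{MZ} suggested that vortices tied to conical singularities might drive a transition on random surfaces without bending energy. Our mechanism is related to that suggestion.

We use the Coulomb-gas form of the sine-Gordon theory \cite{PL1},
\begin{equation}
{\cal H}=\frac{\kappa}{2}\int dA\,H^2+\frac K2\int dA\,(\nabla\theta)^2
+\frac K2\int dA\,\rho\,\frac1{-\Delta}\,\rho,\qquad
\rho=2\pi\sum_iq_i\delta_i-S .
\label{ham}
\end{equation}
Here $H$ and $S$ are the trace and determinant of the curvature tensor $K^a_b$, $\Delta$ is the covariant Laplacian, and $\theta$ is the smooth part of the bond angle. The charges $q_i$ are multiples of $1/p$, and $\delta_i$ is a covariant delta function. The cutoff $a$ is a distance measured on the surface. The topology is fixed, and the renormalized tension is tuned to zero. As in Refs.~\cite{PL1,PL2}, the Hamiltonian contains no self-avoidance.

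We write
\begin{equation}
J=\pi\beta K,\qquad \overline J=\pi\beta\overline K .
\end{equation}
On the fixed line the loop expansion is an expansion in $1/J$. Near the transition $J\simeq2p^2$, so the calculation is controlled at large $p$. All our results, including the error estimates, are statements within this expansion.

A defect of type $i$ has a fugacity that obeys $dy_i/dl=\lambda_iy_i$. Only clusters with $\sum_iq_i=0$ can be inserted into a given membrane. The number of such clusters of size $R=ae^l$ in an area $R^2$, per unit $l$, scales as
\begin{equation}
w(l)\propto e^{\Lambda l},\qquad \Lambda=\sum_i\lambda_i .
\label{cluster}
\end{equation}
The fixed line is unstable if any neutral cluster has $\Lambda>0$. Adding a common multiple of $q_i$ to every $\lambda_i$ changes no $\Lambda$.

\section{RG recursion relations for disclinations}

Consider a large periodic membrane and choose isothermal coordinates, $ds^2=e^{2\sigma}d{\bf x}^2$. We normalize ${\bf x}$ so that the spatial average of $\sigma$ vanishes. The coordinate period $L$ then defines the intrinsic size of the membrane.

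In these coordinates $S\,dA=-\nabla^2\sigma\,d^2x$, the Coulomb kernel is that of the plane, and a core at ${\bf x}_i$ has radius $ae^{-\sigma({\bf x}_i)}$. The last term of Eq.~(\ref{ham}), multiplied by $\beta$, becomes
\begin{equation}
\frac{J}{2\pi}\int d^2x\,(\nabla\sigma)^2-2J\sum_iq_i\sigma({\bf x}_i)
-2J\sum_{i<j}q_iq_j\ln|{\bf x}_{ij}|-J\sum_iq_i^2\,[\ln a-\sigma({\bf x}_i)] .
\end{equation}
The position of each defect is integrated with the measure $e^{2\sigma}d^2x/a^2$. A neutral configuration therefore has the weight
\begin{equation}
\prod_i\big(y_i\,a^{Jq_i^2-2}d^2x_i\big)\prod_{i<j}|{\bf x}_{ij}|^{2Jq_iq_j}
\Big\langle\prod_ie^{u_i\sigma({\bf x}_i)}\Big\rangle,\qquad
u_i=2+2Jq_i-Jq_i^2,
\label{weight}
\end{equation}
where the average is over the membrane without defects. This is the dressing of a vertex operator familiar from two-dimensional gravity \cite{KPZ}, except that $\sigma$ is not Gaussian here. The combination $q-q^2/2$ is known from defects on frozen surfaces \cite{VT}.

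The behavior of $e^{u\sigma}$ under a rescaling of ${\bf x}$ prevents it from mixing with any other scalar without derivatives. On the fixed line each insertion thus depends on the cutoff through a factor $a^{-X(u)}$, where
\begin{equation}
\langle e^{u\sigma}\rangle\propto(L/a)^{X(u)},\qquad X(u)=\sum_{k\ge2}X_k\frac{u^k}{k!} .
\end{equation}
There is no linear term because $\langle\sigma\rangle=0$. Requiring Eq.~(\ref{weight}) to be independent of $a$ gives, to all orders in the loop expansion,
\begin{equation}
\lambda(q)=2-Jq^2+X(2+2Jq-Jq^2).
\label{exact}
\end{equation}

We define $\overline K$ to all orders by the logarithmic interaction of two infinitesimal test charges at fixed ${\bf x}$. Each couples to $\sigma$ with strength $2Jq$, and $\langle\sigma({\bf x})\sigma(0)\rangle\simeq X_2\ln(L/|{\bf x}|)$. Hence
\begin{equation}
\overline J=J-2J^2X_2 .
\label{Jbar}
\end{equation}

We now calculate $X$. In terms of the height $h$ above a reference plane, $\sigma$ begins at second order, with $-\nabla^2\sigma=\det(\partial_a\partial_bh)$. There are therefore no tree graphs. A connected graph with $j\ge1$ loops and $k$ insertions of $u\sigma$ is of order $J^{1-j}(u/J)^k$. It follows that $X_k=O(J^{-k})$, and that the Gaussian integral over $h$ gives every $X_k$ with a relative error $O(1/J)$.

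To do this integral, put the insertion at the origin and write
\begin{equation}
h-h(0)=r\,v(\tau,\varphi),\qquad \tau=\ln r .
\end{equation}
Dots and primes will denote derivatives with respect to $\tau$ and $\varphi$. Since $\nabla^2h=r^{-1}[(\partial_\tau+1)^2+\partial_\varphi^2]v$, the bending energy is diagonal in the modes $e^{i\omega\tau+im\varphi}$, with kernel $\beta\kappa P_m(\omega)$, where
\begin{equation}
P_m(\omega)=[\omega^2+(m+1)^2][\omega^2+(m-1)^2].
\end{equation}
The polar components of $\nabla h$ are $(v+\dot v,\,v')$. The curvature inside radius $r$ is thus
\begin{equation}
\int_{<r}S\,d^2x=\frac12\oint\nabla h\times d\nabla h
=\frac12\oint d\varphi\,\big[\dot v^2+v^2-v'^2+\partial_\tau(v^2-v'^2)\big].
\end{equation}
By Gauss's law this equals $-2\pi$ times the $\tau$ derivative of the circular average of $\sigma$. Integrating over $\tau$, we obtain
\begin{equation}
\sigma(0)=\frac1{4\pi}\int d\tau\,d\varphi\,(\dot v^2+v^2-v'^2)+\mbox{end terms}.
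\end{equation}
The end terms vanish on the tilt modes $m=\pm1$, which are the only modes whose variance grows with $\ln(L/a)$. They do not contribute to $X$.

The insertion therefore multiplies $P_m$ by $1-sB_m$, where
\begin{equation}
s=\frac{u}{2\pi\beta\kappa},\qquad B_m(\omega)=\frac{\omega^2+1-m^2}{P_m(\omega)} .
\end{equation}
The range of $\tau$ is $\ln(L/a)$. Summing the cumulants of order two and higher gives $X=f(s)$ at one loop, with
\begin{equation}
f(s)=-\frac12\sum_{m=-\infty}^{\infty}\int\frac{d\omega}{2\pi}\big[\ln(1-sB_m)+sB_m\big].
\label{trlog}
\end{equation}
The integrand decays as $(\omega^2+m^2)^{-2}$, so $f$ does not depend on the form of the cutoff. The extreme values of $B_m$ are $B_0(0)=1$ and $B_2(0)=-1/3$. Equation (\ref{trlog}) thus holds for $-3<s<1$.

Factor $P_m(1-sB_m)=(\omega^2+\Omega_1^2)(\omega^2+\Omega_2^2)$ with ${\rm Re}\,\Omega_{1,2}\ge0$. Then
\begin{equation}
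\Omega_1^2+\Omega_2^2=2(m^2+1)-s,\qquad \Omega_1^2\Omega_2^2=(m^2-1)(m^2-1+s).
\label{roots}
\end{equation}
The integral $\int(d\omega/2\pi)\ln(1-sB_m)$ equals $\Omega_1+\Omega_2$ minus its value at $s=0$. The integral $\int(d\omega/2\pi)B_m$ equals $1/2$ for $m=0$, $1/4$ for $m=\pm1$, and zero otherwise. We find
\begin{equation}
\begin{split}
f(s)={}&\frac12\big(1-\sqrt{1-s}\,\big)+2-\sqrt{4-s}-\frac s2\\
&+\sum_{m=2}^\infty\Big[2m-\sqrt{4m^2-\big(\sqrt{m^2-1+s}-\sqrt{m^2-1}\,\big)^2}\,\Big].
\end{split}
\label{f}
\end{equation}
At fixed $p$ and low temperature, the recursion relations for the fugacities are therefore
\begin{equation}
\frac{dy_\pm}{dl}=\Big[2-\frac{\pi\beta K}{p^2}+f(s_\pm)+O(T)\Big]y_\pm,\qquad
s_\pm=\frac K\kappa\Big(\pm\frac1p-\frac1{2p^2}\Big).
\label{newy}
\end{equation}
On the fixed line, both $s_\pm$ lie in the allowed interval for every $p\ge4$.

We will need the expansion of $f$ through fourth order. With $M=m^2-1$, the contributions to Eq.~(\ref{trlog}) are
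\begin{equation}
\begin{aligned}
m=0:&\quad \frac{s^2}{16}+\frac{s^3}{32}+\frac{5s^4}{256},\\
m=\pm1:&\quad \frac{s^2}{64}+\frac{s^3}{512}+\frac{5s^4}{16384},\\
\pm m,\ m\ge2:&\quad \frac{s^2}{16mM}-\frac{s^3}{32mM^2}+\frac{5s^4}{256mM^3}+\frac{s^4}{1024m^3M^2}.
\end{aligned}
\end{equation}
Partial fractions give the sums over $m\ge2$:
\begin{equation}
\begin{gathered}
\sum\frac1{mM}=\frac14,\qquad \sum\frac1{mM^2}=\frac1{16},\\
\sum\frac1{mM^3}=\frac{\zeta(3)}4-\frac9{32},\qquad \sum\frac1{m^3M^2}=\zeta(3)-\frac{19}{16}.
\end{gathered}
\end{equation}
Thus
\begin{equation}
f(s)=\frac{3}{32}s^2+\frac1{32}s^3+\frac{27+12\zeta(3)}{2048}s^4+O(s^5).
\label{series}
\end{equation}

Three known results check these formulas. The first term of Eq.~(\ref{series}) gives $\overline J=J-(3/32)(K/\kappa)^2$, which is the shift found in Ref.~\cite{PL2}. For $p=6$, the limits $s_+=1$ and $s_-=-3$ give the buckling thresholds $\kappa/K=11/72$ and $13/216$ \cite{DN,PL3}. Finally, for $p=6$ and $K=4\kappa$, the smaller root of Eq.~(\ref{roots}) is $0.6236$ for $(m,s)=(0,s_+)$ and $0.8249$ for $(2,s_-)$. These are the shape exponents of Ref.~\cite{DN}.

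\section{RG recursion relations for branch points and necks}

A defect can compete with the elementary disclinations at the transition only if its free energy per unit $l$ stays of order $T$ as $p\to\infty$. A cone with $H\propto1/r$ has a bending energy of order $p^2T$ per unit $l$. The cones with $H=0$ are the planes covered $n$ times,
\begin{equation}
{\bf R}=({\rm Re}\,\xi^n,\ {\rm Im}\,\xi^n,\ 0),
\end{equation}
where $\xi$ is a complex coordinate.

We therefore consider a core of size $a$ and genus zero from which $N$ sheets emerge, sheet $j$ being a plane covered $n_j$ times. By the Gauss-Bonnet theorem, the core contains the curvature $\int S\,dA=-2\pi D$, where
\begin{equation}
D=N-2+\sum_jn_j .
\end{equation}
If a Coulomb flux $2\pi\hat q_j$ leaves through sheet $j$, the disclination charge of the core is $q=-D+\sum_j\hat q_j$.

An ordinary disclination has $N=n=1$. A \emph{branch point} has $N=1$, $n=2$, and $q=-1$. On a triangulated hexatic membrane it is a vertex whose twelve equilateral triangles wind twice around it. A \emph{neck} has $N=2$, $n_1=n_2=1$, and $q=-2$, and attaches a closed bud to the membrane. Neither carries any flux, so both have finite energy in Eq.~(\ref{ham}). Their eigenvalues are determined entirely by fluctuations.

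To find the eigenvalues, take a neutral cluster on an otherwise flat membrane, smooth on the scale $R=ae^l$ away from its cores. We hold its overall shape fixed, integrate over $\theta$ and the normal displacement $\psi$, and collect the terms in $\beta F$ proportional to $l$. Since $R$ is the only macroscopic length, these are the logarithmic ultraviolet divergences. They are local, and come either from the smooth part of the surface or from the cores.

At tree level the bending energy is scale invariant. On sheet $j$ the Coulomb field is $\hat q_j/(n_jr)$ over an angle $2\pi n_j$, and it contributes $J\hat q_j^2\,l/n_j$. At one loop we use the heat-kernel formula for a surface with conical points of angle $2\pi n$ \cite{cone}. If the eigenfunctions are required to be bounded at these points, then
\begin{equation}
\frac12\ln\det(-\Delta+V)=l\,\Big[\frac1{4\pi}\int'dA\,\Big(V-\frac S3\Big)
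+\frac1{12}\sum_{\rm cones}\Big(n-\frac1n\Big)\Big]+O(1).
\label{heat}
\end{equation}
The prime excludes the conical points, and a term proportional to the area has been absorbed in the tension. Zero modes are integrated over a range of order $R$ and count like other modes of wavelength $R$ \cite{MM}.

We begin with the smooth part. The bending energy generates a term $l\int'dA\,(c_1H^2/2+c_2S)$, whose coefficients are known \cite{fluid,CZ} and can be recovered from two backgrounds. On a minimal surface the fluctuation operator is $(-\Delta+2S)^2$, so Eq.~(\ref{heat}) gives $c_2=5/(6\pi)$. On the unit sphere it is $\Delta(\Delta+2)$, which gives $8\pi c_1+4\pi c_2=-8/3$ and hence $c_1=-3/(4\pi)$. The field $\theta$ adds $-(l/12\pi)\int'dA\,S$.

The propagator of $\psi$ is $1/(\beta\kappa k^4)$ at large $k$. In the second variation of the Coulomb energy, only terms of order $k^2|\psi_k|^2$ give a logarithm, and there are two of them. The first is the self-interaction of the induced curvature $\delta(S\,dA)=(Hg^{ab}-K^{ab})\nabla_a\nabla_b\psi\,dA$. Its average per unit area is
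\begin{equation}
\frac{K}{2\kappa}\int\frac{d^2k}{(2\pi)^2}\frac{[(Hg^{ab}-K^{ab})k_ak_b]^2}{k^6}
=\frac{K}{32\pi\kappa}(3H^2-4S)\,l .
\label{coul}
\end{equation}

The second comes from the change of metric $\delta g_{ab}=\partial_a\psi\,\partial_b\psi$. Its divergent average is a uniform dilation, $\delta\sigma=l/(8\pi\beta\kappa)$. In the self-energies of the defects this only replaces $R$ by the intrinsic size used in Sec.~II. The remaining change in $\beta F$ is
\begin{equation}
-\beta K\int dA\,\rho\,\delta\sigma=-\frac{K\,l}{8\pi\kappa}\int dA\,\rho=0,
\label{dil}
\end{equation}
because the cluster is neutral. Without disclinations $\rho=-S$, and the integrand of Eq.~(\ref{dil}) cancels the $S$ term of Eq.~(\ref{coul}), as found in Ref.~\cite{CZ}. In our clusters the disclinations neutralize the smooth curvature, so that term survives.

The smooth part thus contributes
\begin{equation}
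l\int'dA\,\Big[-\frac3{8\pi}\Big(1-\frac K{4\kappa}\Big)H^2+\Big(\frac3{4\pi}-\frac K{8\pi\kappa}\Big)S\Big].
\label{smooth}
\end{equation}
The first term reproduces the flow of $\kappa$ in Eq.~(\ref{old}) and vanishes on the fixed line. In the second, the total curvature of the cluster is zero, so $\int'dA\,S=2\pi\sum D$ whatever its shape. We can therefore assign $(3/2-K/4\kappa)D\,l$ to each core.

We turn to the cores. At a distance $a\ll r\ll R$ along a sheet without flux, the background curvature and Coulomb field are small compared with $1/r$. The fluctuation operators are then $\Delta^2$ for $\psi$ and $-\Delta$ for $\theta$ on a flat cone. A flux adds a correction analogous to $f$, which vanishes with $\hat q$. There are three factors of the Laplacian in all, so by Eq.~(\ref{heat}) each sheet contributes $(n-1/n)\,l/4$.

Equation (\ref{heat}), however, admits modes of $\psi$ that a core of size $a$ does not. Near the tip,
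\begin{equation}
\psi\simeq\sum_mA_mr^{|\mu|}e^{i\mu\varphi},\qquad \mu=m/n,\qquad 0\le\varphi<2\pi n .
\end{equation}
In the unconstrained Gaussian integral, $\Delta\psi$ is white noise. The Green's function of the cone makes $A_m$ proportional to $\int dA\,r^{-|\mu|}e^{-i\mu\varphi}\Delta\psi$. For $|\mu|<1$ the variance of $A_m$ is dominated by large distances and is of order $R^{2-2|\mu|}/\beta\kappa$.

The sheet must pass through the core, and its slope there must be at most of order one. This requires $|A_m|$ to be at most of order $a^{1-|\mu|}$ for each $|m|<n$. The probability that these $2n-1$ real amplitudes are so small scales as
\begin{equation}
\prod_{|m|<n}(a/R)^{1-|m|/n}=(a/R)^n .
\end{equation}
Modes with $|\mu|>1$ are determined near the core and give no power of $R$. Those with $|\mu|=1$ are rigid tilts and give none at this order. Finally, the core can be placed anywhere in a three-dimensional region of size $R$, which gives a factor $(R/a)^3$.

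Collecting these terms, we obtain the eigenvalue
\begin{equation}
\lambda=3-\sum_{j=1}^N\Big[n_j+\frac14\Big(n_j-\frac1{n_j}\Big)+\frac{J\hat q_j^2}{n_j}\Big]
-\Big(\frac32-\frac K{4\kappa}\Big)D ,
\label{general}
\end{equation}
up to terms that vanish with $1/J$ and the $\hat q_j$. For $N=n=1$ it reduces to $2-Jq^2$. On the fixed line it becomes
\begin{equation}
\lambda=4-2N-\sum_{j=1}^N\Big[\frac14\Big(7n_j-6-\frac1{n_j}\Big)+\frac{J\hat q_j^2}{n_j}\Big].
\label{fixed}
\end{equation}
The fugacities of branch points and necks therefore obey
\begin{equation}
\frac{dy_b}{dl}=\Big[\frac18+O(J^{-1})\Big]y_b,\qquad
\frac{dy_{\rm neck}}{dl}=O(J^{-1})\,y_{\rm neck}.
\label{yb}
\end{equation}
The next defect without flux has $N=1$ and $n=3$, as in Enneper's minimal surface. Its eigenvalue is $-5/3$.

We can check the terms of Eq.~(\ref{general}) that do not involve $K$ by a separate count in conformal gauge, for $N=1$ and odd $n$. A minimal surface is specified by two holomorphic spinors, with $e^\sigma=|\chi_1|^2+|\chi_2|^2$ \cite{spinor}. The ghosts, these two commuting spinors, and $\theta$ have total central charge $-26-2+1=-27$. They produce the Liouville weight $\exp[-(27/24\pi)\int(\nabla\sigma)^2]$ \cite{Polyakov}.

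A core of coordinate radius $\epsilon$ has $a/R=\epsilon^n$, and $\sigma=(n-1)\ln|\xi|$ outside it. The Liouville weight is then $\epsilon^{9(n-1)^2/4}$. Each spinor must have $(n-1)/2$ zeros in the core, which confines its Taylor coefficients to a volume $\epsilon^{(n^2-1)/4}$. There are $\epsilon^{-2}$ positions for the core. This count gives
\begin{equation}
-n\lambda=\frac94(n-1)^2+\frac12(n^2-1)-2,\qquad\mbox{or}\qquad
\lambda=\frac92-\frac{11n}4+\frac1{4n},
\end{equation}
which agrees with Eq.~(\ref{general}) at $K/\kappa=0$.

\section{Asymmetry in the fugacities and the transition point}

Equation (\ref{newy}) shows that the eigenvalues $\lambda_\pm=\lambda(\pm1/p)$ differ even when neither disclination buckles. For a hexatic on the fixed line at low temperature, $f(s_+)=f(11/18)\simeq0.047$ and $f(s_-)=f(-13/18)\simeq0.041$, whereas linear screening gives $1/24$ for both.

This asymmetry cannot be removed by adding a multiple of $q$ to $\lambda(q)$. Setting $s=4q-2q^2$ in Eq.~(\ref{series}), we find
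\begin{equation}
\lambda(q)-\lambda(-q)=q^3+O(q^5)\qquad(T\to0).
\end{equation}
The neutral cluster $(2q,-q,-q)$ and its charge conjugate thus have exponents $\Lambda$ that differ by $6q^3$ at leading order.

We next locate the point at which pairs unbind, $\lambda_++\lambda_-=0$. Here $1/J$ and $1/p^2$ are of the same order, and we must use Eq.~(\ref{exact}). Put $\varepsilon=2-J/p^2$, so that
\begin{equation}
\lambda_\pm=\varepsilon+X(\varepsilon\pm2J/p).
\end{equation}
Since $X_k=O(p^{-2k})$ and $J/p=O(p)$, Eq.~(\ref{Jbar}) gives, for bounded $\varepsilon$,
\begin{equation}
\lambda_\pm=2-\overline J/p^2+O(p^{-3}).
\label{lead}
\end{equation}
At the unbinding point $\varepsilon=O(p^{-2})$. Dropping $\varepsilon$ from the argument of $X$ then changes $\lambda_++\lambda_-$ by $O(X_3\varepsilon J^2/p^2)=O(p^{-6})$, and $\lambda_+-\lambda_-$ by $O(X_2\varepsilon J/p)=O(p^{-5})$. The quadratic term of $X$ is contained exactly in $\overline J$. The cubic and quartic terms follow from Eq.~(\ref{series}) with $s=\pm4/p$, with relative errors $O(p^{-2})$. Pairs therefore unbind at
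\begin{equation}
\frac{\pi\beta\overline K}{p^2}=2+\Big[\frac{27}8+\frac32\zeta(3)\Big]\frac1{p^4}+O(p^{-6}).
\label{pair}
\end{equation}
At this point, in the normalization of Sec.~II,
\begin{equation}
\frac{d\ln z}{dl}=\frac{\lambda_+-\lambda_-}2=\frac2{p^3}+O(p^{-5}).
\end{equation}

We now include branch points. The normal is continuous through a branch point, so the smooth curvature of a cluster is $4\pi$ times the degree of its Gauss map. Branch points thus occur in even numbers. To construct a cluster with two, let a closed surface of spherical topology touch the membrane along a flat disk. Cut both sheets along a segment in the disk and rejoin them crosswise. The topology of the membrane is unchanged, and the ends of the segment are branch points. Their charge is neutralized by $2p$ positive disclinations.

By Eqs.~(\ref{yb}) and (\ref{lead}), the weight $w\propto y_b^2y_+^{2p}$ of this cluster obeys
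\begin{equation}
\frac{dw}{dl}=2p\Big[2+\frac1{8p}-\frac{\pi\beta\overline K}{p^2}+O(p^{-3})\Big]w .
\label{w}
\end{equation}
At the point (\ref{pair}) its eigenvalue is $1/4+O(p^{-2})$. The pair-unbinding fixed point is therefore unstable. This conclusion does not require the integral over all cluster shapes, since the weights are positive and every compact family of shapes has the same exponent.

The eigenvalue in Eq.~(\ref{w}) changes sign at the stiffness given in Eq.~(\ref{main}). To see that no other cluster becomes relevant first, add $q/8$ to every eigenvalue. At that stiffness, and to leading order, the shifted values are
\begin{center}
\begin{tabular}{lccc}
\hline\hline
Defect & $q$ & $\lambda$ & $\lambda+q/8$\\
\hline
Positive disclination & $1/p$ & $-1/(8p)$ & $0$\\
Branch point & $-1$ & $1/8$ & $0$\\
Negative disclination & $-1/p$ & $-1/(8p)$ & $-1/(4p)$\\
Neck & $-2$ & $0$ & $-1/4$\\
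Enneper core & $-2$ & $-5/3$ & $-23/12$\\
\hline\hline
\end{tabular}
\end{center}
Equation (\ref{fixed}) decreases with $N$ and with each $n_j$, and a flux $k/p$ lowers it by $2k^2/n_j$. Every other defect with given $N$ and $n_j$ thus has a negative shifted eigenvalue at large $p$. At larger stiffness the positive disclination has one too. Every neutral cluster contains a positive defect, and so is then irrelevant.

A cluster of size $R$ has a Coulomb dipole moment proportional to $R$, and its density per unit $l$ is $w/R^2$. It polarizes in the same way as a disclination pair. To first order in $w$,
\begin{equation}
\frac{d}{dl}(\beta\overline K)^{-1}=Cw,
\label{Kw}
\end{equation}
where $C>0$ is proportional to the mean square dipole moment and can be absorbed in $w$. We have omitted the pair term, which is irrelevant here, as are deviations of $\kappa$ from the fixed line. Equations (\ref{w}) and (\ref{Kw}) have the Kosterlitz-Thouless form, with $w$ in place of $y^2$. The flow keeps its usual form, but the separatrix ends at Eq.~(\ref{main}). In terms of the unscreened stiffness,
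\begin{equation}
\frac{\pi\beta K_c}{p^2}=2+\frac1{8p}+\frac3{2p^2}+O(p^{-3}).
\end{equation}

Which threshold applies depends on the configurations available to the membrane. Equation (\ref{main}) holds for any nonzero $y_b$, and hence for the Hamiltonian (\ref{ham}) when all its finite-energy cores are admitted. The bare value of $w$ contains $2p+2$ fugacities and the Boltzmann factor of a bending energy of order $\kappa$, so the instability may appear only at very large scales.

A branch point requires the membrane to pass through itself. If branch points are forbidden, Eq.~(\ref{fixed}) shows that the threshold is $\pi\beta\overline K/p^2=2+O(p^{-3})$. Necks are marginal at one loop, and we have not calculated the two-loop term that would decide whether buds then proliferate before pairs. If necks are also forbidden, the threshold is Eq.~(\ref{pair}). Finally, our expansion does not control the transition at small $p$, and it does not determine the phase that lies beyond the instability.

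\end{document}
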